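\documentclass[11pt,twoside]{article}
\usepackage[textwidth=6in,textheight=8.2in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}
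\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title{\textbf{EFFECTIVE GENERATORS FOR RANDOM METASTABLE SYSTEMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A small random perturbation of an interval map with several invariant sets lets mass leak slowly between them. Gonz\'alez-Tokman and Peters found the limit of the resulting random invariant density by averaging the measures of the holes. They assumed a deterministic initial map, finitely many perturbed maps, and holes that are avoided by the critical orbits. We remove these three restrictions. The limiting weights are governed by an effective generator, which exists for every uniformly differentiable perturbation of a system with mixing components and a uniform Lasota--Yorke inequality. In general it depends on the time correlations of the driving. We also compute the leading Lyapunov exponents to first order for two invariant sets and for chains of intervals, and for chains we determine when the densities converge uniformly over the fibres. For three sets arranged in a cycle, we show that the expected formula for the exponents is false.
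\end{abstract}

\tableofcontents

\section{Introduction}

A metastable system spends long periods near one of several apparent equilibria and only rarely moves between them. A basic model is a piecewise expanding map with several invariant intervals, perturbed so that small holes open between the intervals. On the time scale of the leakage, one expects the dynamics to be described by a finite Markov chain. The problem is to identify this chain and to decide which quantities it predicts.

For deterministic maps, Keller and Liverani \cite{KL} gave first order formulae for escape and exchange rates, including a correction for short returns to the hole. Gonz\'alez-Tokman, Hunt and Wright \cite{GTHW} found the limit of the invariant density when the critical orbits avoid the holes, and Dolgopyat and Wright \cite{DW} found the limiting jump process. These works use a Lasota--Yorke inequality that is uniform in the perturbation. Without one, the invariant measures may have a singular limit; see \cite{Keller} and the recent work of B\'alint and Kom\'alovics \cite{BK}.

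For independent random perturbations, Bahsoun and Vaienti \cite{BV} obtained the limit of the annealed density, and Marcondes and Vaienti \cite{MV} have treated absolutely continuous noise, again in the annealed setting. Quenched results allow general ergodic driving. For random paired tent maps, Horan \cite{Horan} bounded the second Lyapunov exponent of the Perron--Frobenius cocycle, and Gonz\'alez-Tokman and Quas \cite{GTQ} determined it to first order, with an error estimate. A quenched Keller--Liverani formula for open systems is proved in \cite{AFGV}.

Our starting point is the paper of Gonz\'alez-Tokman and Peters \cite{GTP}. It identifies the limit of the random invariant density through the Markov chain whose rates are the averaged measures of the holes. Its sequel \cite{GTP2} shows that the same chain describes the jump process and the diffusion coefficient. In both papers the initial map is deterministic, the perturbation has finite range, and uniqueness of the perturbed density is assumed. Both also impose no-return and boundary conditions, which prevent mass that has just crossed one hole from falling into another.

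\subsection{Statement of main results}

We consider random maps $T^\e_\om$ of an interval $I$, driven by an invertible ergodic transformation $\sigma$ of $(\Omega,\mathcal F,\PP)$. The initial system $T^0_\om$ may itself be random. It preserves a possibly random partition $I_{1,\om},\dots,I_{m,\om}$ and is mixing on each element, with invariant measures $\mu_{i,\om}$ and densities $\phi_{i,\om}$. Our hypotheses \cond{H1}--\cond{H5} are listed in Section~\ref{sec:systems}. Besides invariance and mixing, they ask for a Lasota--Yorke inequality, continuity at $\e=0$, holes of size $O(\e)$ with an integrable constant, and the existence of the inner limit in \eqref{eq:G} below. None of them needs to be uniform in $\om$. Generators of Markov chains act on column vectors, so that $G_{ji}$ is the rate from $i$ to $j$.

\begin{thmx}\label{thm:A}
Assume \cond{H1}--\cond{H5}. There is a non-random generator $G$ such that, for $i\ne j$ and $\PP$-a.e.\ $\om$,
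\begin{equation}\label{eq:G}
G_{ji}=\lim_{n\to\infty}\lim_{\e\to0}\frac1{n\e}\,\mu_{i,\om}\Big(\big(T^{\e\,(n)}_\om\big)^{-1}I_{j,\sigma^n\om}\Big).
\end{equation}
For any choice of random invariant densities $\phi^\e$ and $\PP$-a.e.\ $\om$, the $L^1$ distance from $\phi^\e_\om$ to $\{\sum_ip_i\phi_{i,\om}:Gp=0\}$ tends to zero. If $\dim\ker G=1$, then the random invariant density is unique for all small $\e>0$, and
$$\phi^\e_\om\xrightarrow{L^1}\sum_{i=1}^mp^0_i\,\phi_{i,\om}\qquad\text{for $\PP$-a.e.\ }\om,$$
where $p^0$ is the probability vector in $\ker G$.
\end{thmx}

For $m=2$ the last hypothesis just says that $G\neq0$. The next result shows that for differentiable perturbations no condition on the holes or on the critical orbits is needed. It also recovers the formula of \cite{GTP} and extends it to several time scales. Condition \cond{D} below means that the branches and their endpoints are $C^1$ in $(\e,x)$. Condition \cond{N} is the no-return setting, in which the hole from $I_i$ to $I_j$ has $\mu_i$-measure $\e\beta_{i,j,\om}+o(\e)$. We write $\bar\beta_{i,j}=\int\beta_{i,j,\om}\,d\PP$.

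\begin{thmx}\label{thm:B}
\begin{itemize}
\item[(a)] Condition \cond{D} implies \cond{H3} and \cond{H5}. If \cond{D} holds uniformly, \cond{H1} holds, and \cond{H2} holds with integrable $K$, then Theorem~\ref{thm:A} applies.
\item[(b)] Under \cond{N}, Theorem~\ref{thm:A} applies and $G_{ji}=\bar\beta_{i,j}$ for $i\neq j$.
\item[(c)] Suppose that only consecutive sets $I_i,I_{i+1}$ are joined by holes. Suppose that \cond{N} holds with $\e$ replaced by $\e^{\alpha_i}$ in the size conditions on the two holes between $I_i$ and $I_{i+1}$, where $\alpha_1,\dots,\alpha_{m-1}>0$ are arbitrary. If the generator with rates $\bar\beta_{i,j}$ has one-dimensional kernel, then the last conclusion of Theorem~\ref{thm:A} holds for this generator.
\end{itemize}
\end{thmx}

Outside the no-return setting, averaging the holes gives the wrong answer. In Section~\ref{sec:returns} the same two maps, used with the same frequencies, give the left interval the limiting weight $4/13$ under independent driving and $8/29$ under alternating driving. The averaged holes predict $1/4$.

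We turn to the Lyapunov spectrum. Under a uniform version \cond{U} of our hypotheses, which is implied by \cond{N}, the Perron--Frobenius cocycle on $\BV$ has exactly $m$ exponents $0=\lambda^\e_1\ge\dots\ge\lambda^\e_m$ near zero. Let $z_1=0,z_2,\dots,z_m$ be the eigenvalues of $G$, in order of decreasing real part. By a \emph{chain} we mean a system satisfying \cond{N} in which $\beta_{i,j,\om}=0$ for $|i-j|>1$ and $\beta_{i,j,\om}\ge\beta^*>0$ for $|i-j|=1$, as in \cite{GTP2}. For a chain, $A_\om$ denotes the generator with rates $\beta_{i,j,\om}$.

\begin{thmx}\label{thm:C}
Assume \cond{H1}--\cond{H5} and \cond{U}.
\begin{itemize}
\item[(a)] For each $k$, $\limsup_{\e\to0}\e^{-1}(\lambda^\e_1+\dots+\lambda^\e_k)\le\re(z_1+\dots+z_k)$. For $k=m$ the limit exists and equality holds. If $m=2$ and $G\ne0$, then
$$\lambda^\e_2=-\e(G_{12}+G_{21})+o(\e),$$
and the second Oseledets space is spanned by a function converging in $L^1$ to $\frac12(\phi_{1,\om}-\phi_{2,\om})$, uniformly in $\om$.
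\item[(b)] For a chain, the $z_k$ are real and distinct, and $\lambda^\e_k=\e z_k+o(\e)$ for all $k\le m$. For $\PP$-a.e.\ $\om$, the $k$th Oseledets space is spanned by a function converging in $L^1$ to $\sum_i(v_k)_i\phi_i$, where $v_k$ is an eigenvector of $G$ for $z_k$.
\item[(c)] For a chain, the convergence in Theorem~\ref{thm:A} is uniform outside a null set if and only if
$$\lim_{n\to\infty}\esssup_{\om}\Big|\frac1n\sum_{k=0}^{n-1}A_{\sigma^k\om}\,p^0\Big|=0.$$
If the matrices $A_{\sigma^k\om}$ are independent, this means that $A_\om p^0=0$ almost surely.
\end{itemize}
\end{thmx}

It is natural to expect that $\lambda^\e_k/\e\to\re z_k$ in all cases. This fails as soon as three sets communicate in a cycle.

\begin{thmx}\label{thm:D}
There are two families of piecewise affine maps $T^\e_{\mathsf h},T^\e_{\mathsf r}$ such that $T^\e_\om=T^\e_{\om_0}$, $\om\in\{\mathsf h,\mathsf r\}^{\Z}$, satisfies \cond{D} and \cond{N} with $m=3$ and all rates positive, and such that the following holds. Among the shift-invariant measures with $a:=\PP(\om_0=\mathsf h)>1/2$, a residual set consists of ergodic measures for which
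$$z_2=-4+\sqrt{2a-1},\qquad\text{but}\qquad\liminf_{\e\to0}\lambda^\e_2/\e=-4.$$
\end{thmx}

Our statements differ from those of \cite{GTP} in three further respects, and each difference is necessary.
\begin{itemize}
\item Theorem~1 of \cite{GTP} asserts convergence uniformly outside a null set. By Theorem~\ref{thm:C}(c), this fails for paired tent maps with independent leakage parameters taking the two values $(1,\frac12)$ and $(\frac12,1)$. Almost everywhere convergence is the correct general statement.
\item Mixing is not among the listed hypotheses of \cite{GTP}, although it is needed for the hyperbolic splitting of index two used in Section~4 of that paper. Section~\ref{sec:periodic} shows that the formula for the limit can fail without it.
\item Theorem~3 of \cite{GTP} assumes only that all averaged exit rates are positive. This does not make the stationary vector unique, as one sees by taking $m=4$ and $\beta_{2,3}=\beta_{3,2}=0$. Theorem~\ref{thm:B}(c) resolves such cases when the holes have suitable higher order expansions. We do not determine the limit for every degenerate $G$. Section~\ref{sec:trap} shows that the chain built from the measures of the holes can then give the wrong answer, even without returns.
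\end{itemize}

Sections~\ref{sec:prelim} and~\ref{sec:systems} contain notation and hypotheses. Theorem~\ref{thm:A} is proved in Section~\ref{sec:density}. Its proof uses neither an Oseledets splitting nor continuity of the densities at the holes. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:classes} and~\ref{sec:lyap}. Section~\ref{sec:examples} contains the examples and the proof of Theorem~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

Let $\sigma$ be an invertible, ergodic, measure-preserving transformation of a probability space $(\Omega,\mathcal F,\PP)$. Let $I$ be a compact interval of length at least one. The space $\BV\subset L^1(I,\leb)$ carries the norm $\|f\|_\BV=\var f+\|f\|_1$, computed for a representative of least variation. Then $\|f\|_\infty\le\|f\|_\BV$, and closed balls of $\BV$ are compact in $L^1$. For an operator $S$ put $\tn S=\sup\{\|Sf\|_1:\|f\|_\BV\le1\}$. Equicontinuous functions that converge pointwise on a compact set converge uniformly, which gives the following.

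\begin{lemma}\label{lem:compact}
If the operators $S_k$ are uniformly bounded on $L^1$ and $\|S_kf\|_1\to0$ for each $f\in\BV$, then $\tn{S_k}\to0$.
\end{lemma}

Our random maps $T_\om:I\to I$ are non-singular and jointly measurable in $(\om,x)$. Their Perron--Frobenius operators $\cL_\om$ are positive contractions of $L^1$ that preserve integrals. We write $T^{(n)}_\om=T_{\sigma^{n-1}\om}\circ\dots\circ T_\om$, and similarly for operators and matrices. A \emph{random invariant density} is a measurable family of probability densities with $\cL_\om h_\om=h_{\sigma\om}$ almost everywhere. Measurability always refers to the separable space $L^1$. Triple norms of our operators are measurable in $\om$, being suprema over a countable $L^1$-dense subset of the unit ball of $\BV$.

We use the $\ell^1$ norm $|\cdot|$ on $\R^m$ and the induced norm on matrices. For a linear map $\Psi:\R^m\to\BV$, the induced norm $\|\Psi\|_\BV$ is the largest norm of a column $\Psi e_i$. A \emph{generator} is a matrix $G$ with non-negative off-diagonal entries and zero column sums. As $t\to\infty$, $e^{tG}$ converges to a projection onto $\ker G$. This kernel is one-dimensional exactly when some state can be reached from every other along positive rates. It is then spanned by a probability vector.

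\begin{remark}\label{rem:null}
A random invariant density is defined only up to a null set, which depends on $\e$. In statements involving null sets we therefore let $\e>0$ range over an arbitrary countable set accumulating at $0$, and we discard invariant null sets without comment. Nothing is lost for a real parameter. The lattice supremum of a family of measurable functions is attained on a countable subfamily, so almost everywhere convergence along every countable set yields versions that converge almost everywhere as $\e\to0$ through all values.
\end{remark}

\section{Metastable systems and their perturbations}\label{sec:systems}

\subsection{The initial system}

Fix a measurable partition of $\Omega\times I$ into $m\ge2$ sets of positive measure, with fibres $I_{1,\om},\dots,I_{m,\om}$. The vector of masses of $f\in L^1$ is
$$\ell_\om f=\Big(\int_{I_{i,\om}}f\,d\leb\Big)_{i=1}^m.$$
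\begin{itemize}
\item[\cond{H1}] Invariance and mixing.\\
The map $T^0_\om$ sends almost every point of $I_{i,\om}$ into $I_{i,\sigma\om}$. Moreover $\|\cL^{0\,(n)}_\om f\|_1\to0$ as $n\to\infty$ whenever $f\in\BV$ and $\ell_\om f=0$.
\end{itemize}
No rate of mixing is required. For a deterministic piecewise $C^2$ expanding map with one invariant density on each invariant interval, \cond{H1} says that $\cL^0$ has no eigenvalue of modulus one other than $1$.

\subsection{The perturbations}

\begin{itemize}
\item[\cond{H2}] Lasota--Yorke inequality.\\
There are $r\in(0,1)$ and a measurable $K:\Omega\to[1,\infty)$ with $\frac1n\log K_{\sigma^{-n}\om}\to0$ such that, for all $\e\ge0$, $n\ge0$ and $f\in\BV$,
$$\|\cL^{\e\,(n)}_{\sigma^{-n}\om}f\|_\BV\le K_\om\big(r^n\|f\|_\BV+\|f\|_1\big).$$
\item[\cond{H3}] Continuity.\\
For each $\om$ and $f\in L^1$, $\|\cL^\e_\om f-\cL^0_\om f\|_1\to0$ as $\e\to0$.
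\end{itemize}
Constant $K$ gives the usual uniform inequality. Allowing $K$ to vary accommodates maps that expand only on average, as in \cite{Buzzi}. Since the operators are contractions of $L^1$, \cond{H3} extends to compositions of any fixed length.

\begin{lemma}\label{lem:exist}
Assume \cond{H1} and \cond{H2}. For each $\e\ge0$ a random invariant density exists, and every such density satisfies $\|h_\om\|_\BV\le K_\om$. For each $i$, the initial system has exactly one random invariant density $\phi_{i,\om}$ that vanishes outside $I_{i,\om}$.
\end{lemma}

\begin{proof}
Define a positive contraction of $L^1(\PP\otimes\leb)$ by $(\mathbf Lg)_{\sigma\om}=\cL^\e_\om g_\om$. For $g=1/\leb(I)$, the fibres of $\mathbf L^ng$ are probability densities bounded by $2K_\om$. The integral of $\mathbf L^ng$ over $\{\mathbf L^ng>2R\}$ is thus at most $\PP(K>R)$, so the sequence is uniformly integrable. A weak limit point $\bar h$ of its Ces\`aro averages is a random invariant density.

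Let $h$ be any random invariant density and let $\delta>0$. Averaging each $h_\om$ over the cells of a fine partition of $I$ gives densities $g_\om$ of uniformly bounded variation, with $g$ within $\delta$ of $h$ in $L^1(\PP\otimes\leb)$. Then $\mathbf L^ng$ is also within $\delta$ of $h$, and $\|(\mathbf L^ng)_\om\|_\BV\le(1+\delta)K_\om$ for large $n$. Let $\delta\to0$ along a sequence for which almost every fibre converges in $L^1$. This gives $\|h_\om\|_\BV\le K_\om$.

For $\e=0$, the restriction of $\bar h$ to the $i$th set of the partition is fixed by $\mathbf L$, and its integral equals that of $1/\leb(I)$ over this set. Its fibre integrals are constant by ergodicity, and normalising gives $\phi_{i,\om}$. If $d_\om$ is the $L^1$ distance between two such densities, then $d_{\sigma^n\om}\to0$ by \cond{H1}. Since $\sigma$ preserves $\PP$, $d=0$ almost everywhere.
\end{proof}

Let $\mu_{i,\om}$ have density $\phi_{i,\om}$, and set
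$$\Phi_\om p=\sum_{i=1}^mp_i\phi_{i,\om},\qquad Q_\om=\Id-\Phi_\om\ell_\om.$$
Then $\ell_\om\Phi_\om=\Id$, $\|\Phi_\om\|_\BV\le K_\om$ and $Q_{\sigma\om}\cL^0_\om=\cL^0_\om Q_\om$. For $i\ne j$, the \emph{hole} from $i$ to $j$ is $H^\e_{i,j,\om}=I_{i,\om}\cap(T^\e_\om)^{-1}I_{j,\sigma\om}$. Let $H^\e_\om$ be the union of the holes.
\begin{itemize}
\item[\cond{H4}] Size of the holes.\\
$\leb(H^\e_\om)\le\e B_\om$, where $B$ is measurable and $\int B_\om K_\om\,d\PP<\infty$.
\item[\cond{H5}] First order expansion at fixed times.\\
For each $n$ and $\om$ the following limit exists:
$$F_{n,\om}=\lim_{\e\to0}\e^{-1}\big(\ell_{\sigma^n\om}\cL^{\e\,(n)}_\om\Phi_\om-\Id\big).$$
\end{itemize}
The $(j,i)$ entry of $\ell_{\sigma^n\om}\cL^{\e\,(n)}_\om\Phi_\om$ is the measure in \eqref{eq:G}. In particular each $F_{n,\om}$ is a generator.

\subsection{Three special classes}

\begin{itemize}
\item[\cond{D}] Differentiable perturbations.\\
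For each $\om$, the sets $I_{i,\om}$ are finite unions of intervals, and there are $\delta>0$ and $C^1$ functions $c_0<\dots<c_d$ of $\e\in[0,\delta]$ with $I=[c_0,c_d]$ such that
$$T^\e_\om=\hat T_k(\e,\cdot)\quad\text{on }(c_{k-1}(\e),c_k(\e)),\qquad 1\le k\le d.$$
Here $\hat T_k$ is $C^1$ on $[0,\delta]\times U_k$, $\partial_x\hat T_k\ne0$, and $U_k$ is an open interval containing all the intervals $[c_{k-1}(\e),c_k(\e)]$. We say that \cond{D} holds \emph{uniformly} if $1/\delta$, $d$, $|c_k'|$, $|\partial_\e\hat T_k|$, $1/|\partial_x\hat T_k|$ and the number of components of $I_{i,\om}$ are bounded independently of $\om$.

\item[\cond{U}] Uniformity.\\
$K$ and $B$ are constant, $\sup_\om\tn{\cL^{0\,(n)}_\om Q_\om}\to0$ as $n\to\infty$, and $\sup_\om\tn{\cL^\e_\om-\cL^0_\om}\to0$ as $\e\to0$.

\item[\cond{N}] No returns.\\
The map $T^0$ is deterministic and piecewise $C^2$, with $\inf|(T^0)'|>1$. The sets $I_i$ are non-random finite unions of intervals, \cond{H1} holds, and \cond{H2} holds with constant $K$. The maps $T^\e_\om$ have the same number of branches as $T^0$. The endpoints of these branches, and $C^2$ extensions of the branches to fixed neighbourhoods, converge to those of $T^0$ uniformly in $\om$.

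Let $\mathcal P$ be the set of all images of the endpoints of the branches under positive iterates of $T^0$, where both one-sided values are used at a discontinuity. There is a finite set $H^0\subset I\setminus\mathcal P$, each neighbourhood of which contains $\bigcup_\om H^\e_\om$ for small $\e$. Finally, uniformly in $\om$,
$$\leb(H^\e_{i,j,\om})=O(\e),\qquad\mu_i(H^\e_{i,j,\om})=\e\beta_{i,j,\om}+o(\e).$$
\end{itemize}

\begin{remark}
The hypotheses (I1)--(I6) and (P1)--(P7) of \cite{GTP} imply \cond{N} when the initial map is mixing on each interval. Here (I5) is read with both one-sided values, as in \cite{GTHW}. The bound on the Lebesgue measure of the holes follows from (P3) and (P4), because $\phi_i$ is continuous and positive on $H^0\cap I_i$ by (I5) and (I6).
\end{remark}

\section{Characterisation of the limiting invariant density}\label{sec:density}

\subsection{The effective generator}

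Assume \cond{H1}--\cond{H5}. The change of the masses in one step, divided by $\e$, is
\begin{equation}\label{eq:D}
D^\e_\om f:=\frac{\ell_{\sigma\om}\cL^\e_\om f-\ell_\om f}{\e}=\frac1\e\sum_{i\ne j}(e_j-e_i)\int_{H^\e_{i,j,\om}}f\,d\leb .
\end{equation}
Thus $|D^\e_\om f|\le2B_\om\|f\|_\BV$. With the integrable function $W=2BK$, \cond{H2} gives
\begin{equation}\label{eq:key}
|D^\e_\om\cL^{\e\,(n)}_{\sigma^{-n}\om}f|\le W_\om\big(r^n\|f\|_\BV+\|f\|_1\big).
\end{equation}
A function that is small in $L^1$ may be large on the holes, and so may carry a large flux. By \eqref{eq:key}, its flux $n$ steps later is small. We therefore start from the unperturbed densities $n$ steps in the past, and define
\begin{equation}\label{eq:An}
A_{n,\om}:=\lim_{\e\to0}D^\e_\om\cL^{\e\,(n)}_{\sigma^{-n}\om}\Phi_{\sigma^{-n}\om}=F_{n+1,\sigma^{-n}\om}-F_{n,\sigma^{-n}\om}.
\end{equation}
The differences $A_{n+1,\om}-A_{n,\om}$ play the role of the short return corrections in \cite{KL,AFGV}.

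\begin{proposition}\label{prop:gen}
The limit $A_\om=\lim_nA_{n,\om}$ exists, and
\begin{equation}\label{eq:Abound}
|A_\om|\le W_\om,\qquad|A_\om-A_{n,\om}|\le2W_\om r^nK_{\sigma^{-n}\om}.
\end{equation}
The matrix $G=\int A_\om\,d\PP$ is a generator, and $F_{n,\om}/n\to G$ almost everywhere.
\end{proposition}

\begin{proof}
Write $K_n=K_{\sigma^{-n}\om}$. We have
$$A_{n+k,\om}-A_{n,\om}=\lim_{\e\to0}D^\e_\om\cL^{\e\,(n)}_{\sigma^{-n}\om}\Big(\cL^{\e\,(k)}_{\sigma^{-n-k}\om}\Phi_{\sigma^{-n-k}\om}-\Phi_{\sigma^{-n}\om}\Big).$$
The columns of the bracket tend to zero in $L^1$ by \cond{H3}. Their $\BV$ norms are at most $K_n(2+r^kK_{n+k})$ by \cond{H2}. Hence \eqref{eq:key} gives
$$|A_{n+k,\om}-A_{n,\om}|\le W_\om r^nK_n(2+r^kK_{n+k}).$$
Since $K_n$ grows subexponentially, the sequence is Cauchy. Letting $k\to\infty$ gives the second bound in \eqref{eq:Abound}. The first follows from $|A_{n,\om}|\le W_\om(r^nK_n+1)$.

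Next, $F_{n,\om}=\sum_{k<n}A_{k,\sigma^k\om}$, so
$$\Big|F_{n,\om}-\sum_{k<n}A_{\sigma^k\om}\Big|\le2K_\om\sum_{k\ge0}r^kW_{\sigma^k\om}.$$
The series has finite integral and is therefore finite almost everywhere. Birkhoff's theorem gives $F_{n,\om}/n\to G$, and a limit of generators is a generator.
\end{proof}

\subsection{The weights}

The next lemma is a form of the classical averaging principle \cite{Khas}. Errors that converge only pointwise are handled as in Maker's ergodic theorem \cite{Maker}.

\begin{lemma}\label{lem:avg}
Let $A$ be an integrable matrix-valued function on $\Omega$, with mean $G$. Let $E^\e\ge0$ be measurable functions that tend to zero almost everywhere and have a common integrable bound. Let $0<\tau=\tau(\e)\to0$. Then the following holds for almost every $\om$. Suppose that $n=n(\e)$ satisfies $\tau n\to t>0$, and that vectors $x_0,\dots,x_n$, depending on $\e$, satisfy
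$$|x_k|\le C,\qquad|x_{k+1}-x_k-\tau A_{\sigma^{k-n}\om}x_k|\le C\tau E^\e_{\sigma^{k-n}\om},$$
with $C$ independent of $k$ and $\e$. Then $x_n-e^{tG}x_0\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Put $\xi_k=\sigma^{k-n}\om$. Apply Birkhoff's theorem for $\sigma^{-1}$ to $A$, to $|A|$, and to the functions $\sup_{\e<1/l}E^\e$, $l\in\mathbb N$. The integrals of these last functions tend to zero as $l\to\infty$. For almost every $\om$ we obtain
$$\tau\sum_{k<n}E^\e_{\xi_k}\to0,\qquad\sum_{k<n}|x_{k+1}-x_k|=O(1).$$
The matrix $Z_k=\tau\sum_{j<k}(A_{\xi_j}-G)$ is $\tau$ times the difference of two centred Birkhoff sums of length at most $n$, both starting at $\sigma^{-1}\om$. Hence $\max_{k\le n}|Z_k|\to0$. Summation by parts gives
$$\tau\sum_{j<k}(A_{\xi_j}-G)x_j=Z_kx_k-\sum_{j<k}Z_{j+1}(x_{j+1}-x_j)\to0,$$
uniformly in $k\le n$. Thus $x_k=x_0+\tau\sum_{j<k}Gx_j+o(1)$ uniformly in $k\le n$. By the discrete Gronwall inequality, $x_n-(\Id+\tau G)^nx_0\to0$. Finally $(\Id+\tau G)^n\to e^{tG}$.
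\end{proof}

\begin{corollary}\label{cor:avg}
In the setting of Lemma~\ref{lem:avg}, suppose that $G$ is a generator and that the probability vectors $p^\e_\om$ satisfy
$|p^\e_{\sigma\om}-p^\e_\om-\tau A_\om p^\e_\om|\le\tau E^\e_\om$.
Then $\dist(p^\e_\om,\ker G)\to0$ almost everywhere.
\end{corollary}

\begin{proof}
Take $x_k=p^\e_{\sigma^{k-n}\om}$ and let $\Pi=\lim_{t\to\infty}e^{tG}$. The lemma gives $\limsup_{\e}\dist(p^\e_\om,\ker G)\le|e^{tG}-\Pi|$ for every $t>0$.
\end{proof}

\subsection{The limiting invariant density}

For each $\e$ choose a random invariant density $\phi^\e$, and put $p^\e_\om=\ell_\om\phi^\e_\om$.

\begin{lemma}\label{lem:local}
Under \cond{H1}--\cond{H3}, $\|\phi^\e_\om-\Phi_\om p^\e_\om\|_1=\|Q_\om\phi^\e_\om\|_1\to0$ almost everywhere.
\end{lemma}

\begin{proof}
By \cond{H1} and Lemma~\ref{lem:compact}, $a_n(\om):=K_\om\tn{\cL^{0\,(n)}_\om Q_\om}\to0$. Hence $a_n\circ\sigma^{-n}\to0$ in probability, and almost everywhere along a subsequence. For fixed $n$, Lemma~\ref{lem:exist}, \cond{H3} and Lemma~\ref{lem:compact} give
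$$\|Q_\om\phi^\e_\om\|_1\le K_{\sigma^{-n}\om}\tn{Q_\om\cL^{\e\,(n)}_{\sigma^{-n}\om}}\xrightarrow[\e\to0]{}a_n(\sigma^{-n}\om).$$
Now let $n\to\infty$ along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Formula \eqref{eq:G} is contained in Proposition~\ref{prop:gen}. Invariance of $\phi^\e$ gives
\begin{equation}\label{eq:rec}
p^\e_{\sigma\om}=p^\e_\om+\e D^\e_\om\phi^\e_\om,\qquad|D^\e_\om\phi^\e_\om|\le W_\om.
\end{equation}
Let $E^\e_\om=|D^\e_\om\phi^\e_\om-A_\om p^\e_\om|$, so that $E^\e\le2W$. We claim that $E^\e\to0$ almost everywhere. Fix $n$, put $\xi=\sigma^{-n}\om$, and write
$$D^\e_\om\phi^\e_\om=D^\e_\om\cL^{\e\,(n)}_\xi\Phi_\xi\,p^\e_\xi+D^\e_\om\cL^{\e\,(n)}_\xi Q_\xi\phi^\e_\xi.$$
By \eqref{eq:rec}, $p^\e_\xi-p^\e_\om\to0$, so the first term is $A_{n,\om}p^\e_\om+o(1)$. The function $Q_\xi\phi^\e_\xi$ has $\BV$ norm at most $2K_\xi$ and tends to zero in $L^1$ by Lemma~\ref{lem:local}. Thus \eqref{eq:key} and \eqref{eq:Abound} give
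$$\limsup_{\e\to0}E^\e_\om\le4W_\om r^nK_{\sigma^{-n}\om}.$$
Letting $n\to\infty$ proves the claim. Corollary~\ref{cor:avg} with $\tau=\e$ now gives $\dist(p^\e_\om,\ker G)\to0$. Together with Lemma~\ref{lem:local}, this proves both convergence statements.

Suppose that $\dim\ker G=1$ and that, along a sequence $\e\to0$, there are two distinct random invariant densities. Their difference $u$ is fixed by $\mathbf L$. So are $u^+$ and $u^-$, since $\mathbf Lu^\pm\ge u^\pm$ and the integrals agree. The fibre integrals of $u^\pm$ are constant and positive. After normalisation, we obtain two random invariant densities at $L^1$ distance $2$ on almost every fibre. We have just shown that both have the same limit, which is a contradiction.
\end{proof}

\section{Differentiable perturbations and systems without returns}\label{sec:classes}

\subsection{Differentiable perturbations}

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
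For continuous $f$, the formula
\begin{equation}\label{eq:PF}
\cL^\e_\om f(x)=\sum_{T^\e_\om y=x}\frac{f(y)}{|(T^\e_\om)'(y)|}
\end{equation}
shows that $\cL^\e_\om f\to\cL^0_\om f$ boundedly outside a finite set. Continuous functions are dense in $L^1$, so \cond{H3} holds.

Let $\mathcal R$ be the class of real functions of small $\e\ge0$ that have a right derivative at $0$. It is closed under maxima and minima. Call a family of intervals \emph{regular} if its endpoints belong to $\mathcal R$; degenerate intervals are allowed. The preimage of a regular interval under one branch is regular, up to endpoints. Indeed, the image of the branch is a regular interval. We clamp the two given endpoints to this image, using maxima and minima, and then apply the inverse of $\hat T_k(\e,\cdot)$, which is jointly $C^1$.

By induction, $(T^{\e\,(n)}_\om)^{-1}I_{j,\sigma^n\om}$ is, up to finitely many points, a disjoint union of a fixed finite number of regular intervals. Since $\phi_{i,\om}\in\BV$, its primitive is Lipschitz and has one-sided derivatives everywhere. Composition with this primitive therefore preserves $\mathcal R$. Hence the $\mu_{i,\om}$-measure of the preimage belongs to $\mathcal R$. Its value at $\e=0$ is $\delta_{ij}$, and this proves \cond{H5}.

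Suppose that \cond{D} holds uniformly. Outside a set of measure $O(\e)$, a point $x$ lies in corresponding branches of $T^\e_\om$ and $T^0_\om$, so that $|T^\e_\om x-T^0_\om x|=O(\e)$. If such a point lies in a hole, then $T^0_\om x$ is within $O(\e)$ of the boundary of one of the sets $I_{j,\sigma\om}$. These points form a set of measure $O(\e)$. All constants are independent of $\om$, so \cond{H4} holds with constant $B$ when $K$ is integrable.
\end{proof}

\subsection{Systems without returns}

The next lemma does not use the size conditions in \cond{N}. Its first assertion is the reason for the no-return condition in \cite{GTHW}.

\begin{lemma}\label{lem:noreturn}
Assume \cond{N} and let $z\in I\setminus\mathcal P$. Then each $\phi_i$ is continuous at $z$. For each $n$, $\cL^{\e\,(n)}_\om\phi_i(x)\to\phi_i(z)$ as $(\e,x)\to(0,z)$, uniformly in $\om$.
\end{lemma}

\begin{proof}
The preimages of $z$ under $T^0$ lie outside $\mathcal P$ and in the interiors of branches. Let $J(y)$ be the absolute value of the jump of $\phi_i$ at $y$, and let $\lambda=\inf|(T^0)'|$. By \eqref{eq:PF}, $J(z)\le\lambda^{-1}\sum_{T^0y=z}J(y)$. Summing gives $\sum_{z\notin\mathcal P}J(z)\le\lambda^{-1}\sum_{y\notin\mathcal P}J(y)$. The sum is finite and $\lambda>1$, so it vanishes.

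The point $z$ is not an endpoint of the image of any branch of $T^0$. Hence, for $(\e,x)$ near $(0,z)$, the preimages of $x$ under $T^\e_\om$ correspond bijectively to those of $z$ under $T^0$. The preimages and the derivatives at them converge uniformly in $\om$. The second assertion follows from \eqref{eq:PF} by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
The argument following \eqref{eq:PF} shows that $\cL^{\e_k}_{\om_k}f\to\cL^0f$ in $L^1$ for any $f\in L^1$, any $\e_k\to0$ and any $\om_k$. With Lemma~\ref{lem:compact}, this gives \cond{H3} and the last limit in \cond{U}. The other limit in \cond{U} follows from \cond{H1} and Lemma~\ref{lem:compact}, as $T^0$ is deterministic. Condition \cond{H4} with constant $B$ is part of \cond{N}.

By Lemma~\ref{lem:noreturn}, $\cL^{\e\,(n)}_{\sigma^{-n}\om}\phi_i-\phi_i\to0$ uniformly on the holes. From \eqref{eq:D} we obtain, for each $n$,
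\begin{equation}\label{eq:naive}
D^\e_\om\cL^{\e\,(n)}_{\sigma^{-n}\om}\Phi=D^\e_\om\Phi+o(1)\qquad\text{uniformly in }\om.
\end{equation}
The matrix $D^\e_\om\Phi$ converges uniformly to the generator with rates $\beta_{i,j,\om}$. Summing \eqref{eq:naive} along an orbit gives \cond{H5}, and $A_{n,\om}=A_\om$ is this generator for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(c)]
Conditions \cond{H1}--\cond{H3} hold as before. In this proof $o(1)$ denotes a uniformly bounded quantity that tends to zero for almost every $\om$. For fixed $n$ and $\xi=\sigma^{-n}\om$, write
$$\phi^\e_\om=\cL^{\e\,(n)}_\xi\Phi p^\e_\xi+\cL^{\e\,(n)}_\xi Q\phi^\e_\xi.$$
Since the holes shrink, $p^\e_\xi-p^\e_\om\to0$. By Lemma~\ref{lem:noreturn}, the first term equals $\Phi p^\e_\om+o(1)$ on the holes. By \cond{H2} and Lemma~\ref{lem:local}, the second has supremum norm at most $2K^2r^n+o(1)$. As $n$ is arbitrary, $\phi^\e_\om-\Phi p^\e_\om=o(1)$ on the holes. Writing $p=p^\e_\om$, the net flow from $I_i$ to $I_{i+1}$ in one step is therefore
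\begin{equation}\label{eq:flow}
\e^{\alpha_i}\big(\beta_{i,i+1,\om}\,p_i-\beta_{i+1,i,\om}\,p_{i+1}+o(1)\big).
\end{equation}
We prove, by induction on the value of $\alpha_i$, that
\begin{equation}\label{eq:balance}
\bar\beta_{i,i+1}\,p_i-\bar\beta_{i+1,i}\,p_{i+1}=o(1).
\end{equation}

Suppose this is known whenever $\alpha_i<\alpha$. Join $i$ to $i+1$ for all such $i$, which divides $\{1,\dots,m\}$ into blocks. Some state $i_*$ can be reached from all others, so every averaged rate pointing towards $i_*$ is positive. Within a block, the exact versions of the equations \eqref{eq:balance} thus express each coordinate as a non-negative multiple of the one nearest to $i_*$. Hence $p=Sq+o(1)$, where $q=q^\e_\om$ is the vector of masses of the blocks, and the columns of the constant matrix $S$ are probability vectors supported on the respective blocks.

Substitute this in \eqref{eq:flow}. The flows with $\alpha_i>\alpha$ are $o(\e^\alpha)$, so $q^\e$ satisfies the hypotheses of Corollary~\ref{cor:avg} with $\tau=\e^\alpha$ and a tridiagonal generator. A vector lies in the kernel of a tridiagonal generator exactly when its net flow across each edge is zero. This proves \eqref{eq:balance} when $\alpha_i=\alpha$.

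Together, the relations \eqref{eq:balance} give $p^\e_\om\to p^0$. Convergence of the densities follows from Lemma~\ref{lem:local}, and uniqueness follows as in the proof of Theorem~\ref{thm:A}.
\end{proof}

\section{Characterisation of the leading Lyapunov exponents and Oseledets spaces}\label{sec:lyap}

\subsection{Reduction to a matrix cocycle}

The existence of the splitting below is an instance of the stability of hyperbolic splittings studied by Crimmins \cite{Crimmins}. We give a direct graph transform proof, which needs no assumption on the range of $\om\mapsto T^\e_\om$ and identifies the reduced cocycle to first order.

\begin{proposition}\label{prop:red}
Assume \cond{H1}--\cond{H5} and \cond{U}. There are $C>0$ and $\vartheta\in(0,1)$ with the following property. For small $\e$ there are linear maps $\Psi^\e_\om:\R^m\to\BV$ and $\Lambda^\e_\om:\BV\to\R^m$, and matrices $A^\e_\om$ with zero column sums, all of norm at most $C$, such that with $M^\e_\om=\Id+\e A^\e_\om$,
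\begin{gather}
\ell_\om\Psi^\e_\om=\Lambda^\e_\om\Psi^\e_\om=\Id,\qquad\cL^\e_\om\Psi^\e_\om=\Psi^\e_{\sigma\om}M^\e_\om,\label{eq:equiv}\\
\|\cL^{\e\,(n)}_\om f-\Psi^\e_{\sigma^n\om}M^{\e\,(n)}_\om\Lambda^\e_\om f\|_\BV\le C\vartheta^n\|f\|_\BV.\label{eq:track}
\end{gather}
As $\e\to0$, $\Psi^\e_\om\to\Phi_\om$ in $L^1$ uniformly in $\om$, and $A^\e_\om\to A_\om$. Under \cond{N} the latter convergence is also uniform.
\end{proposition}

\begin{proof}
We omit $\e$ and the fibres when they are clear, and write $\|\cdot\|$ for $\|\cdot\|_\BV$.

\step{1}{Contraction on $\ker\ell$.}
By \cond{H2}, $\|\cL^{(n)}\|\le2K$. For $g\in\ker\ell_\om$ and $n\ge k$ it follows that
$$\|\cL^{(n)}_\om g\|\le K\big(2Kr^{n-k}+\tn{\cL^{\e\,(k)}_\om Q_\om}\big)\|g\|.$$
Telescoping gives $\tn{\cL^{\e\,(k)}_\om-\cL^{0\,(k)}_\om}\le2Kk\sup_\xi\tn{\cL^\e_\xi-\cL^0_\xi}$. By \cond{U} we can thus choose $k$, and then $N$, so that $\|\cL^{(n)}g\|\le\frac18\|g\|$ for all $n\ge N$ and all small $\e$. By \eqref{eq:D} we also have
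\begin{equation}\label{eq:slow}
|\ell\cL^{(n)}f-\ell f|\le4BKn\e\|f\|\qquad(f\in\BV).
\end{equation}
Let $\mathcal X$ be the set of measurable families $\Psi_\om:\R^m\to\BV$ with $\ell_\om\Psi_\om=\Id$ and $\|\Psi_\om\|\le4K^2$. It contains $\Phi$ and is complete for the distance $\sup_\om\|\Psi_\om-\Psi'_\om\|$. For small $\e$, the last two estimates give
\begin{equation}\label{eq:contr}
\|(\Id-\Psi\ell)\cL^{(n)}g\|\le\tfrac14\|g\|\qquad(\Psi\in\mathcal X,\ g\in\ker\ell,\ n\in\{N,N+1\}).
\end{equation}

\step{2}{The invariant graph.}
Define
$$(\Gamma_n\Psi)_{\sigma^n\om}=\cL^{(n)}_\om\Psi_\om\,\big(\ell_{\sigma^n\om}\cL^{(n)}_\om\Psi_\om\big)^{-1}.$$
For $\Psi\in\mathcal X$, $n\le N+1$ and small $\e$, the inverse exists and has norm at most $4/3$, by \eqref{eq:slow}. Let $n\in\{N,N+1\}$. The columns of $\Psi-\Phi$ lie in $\ker\ell$, so $\|\cL^{(n)}\Psi\|\le2K^2+\frac58K^2\le3K^2$. Hence $\Gamma_n$ preserves $\mathcal X$. The identity
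$$\Gamma_n\Psi-\Gamma_n\Psi'=\big(\Id-(\Gamma_n\Psi')\ell\big)\cL^{(n)}(\Psi-\Psi')\big(\ell\cL^{(n)}\Psi\big)^{-1}$$
and \eqref{eq:contr} show that $\Gamma_n$ is a contraction with constant $1/3$.

Since $\Gamma_a\Gamma_b=\Gamma_{a+b}$ whenever the left side is defined, the contractions $\Gamma_N$ and $\Gamma_{N+1}$ commute. They therefore have the same fixed point $\Psi=\Psi^\e$, and $\Gamma_1\Psi=\Gamma_1\Gamma_N\Psi=\Psi$. This is the second identity in \eqref{eq:equiv}, with $M_\om=\ell_{\sigma\om}\cL_\om\Psi_\om$ and $A^\e_\om=D^\e_\om\Psi_\om$. We also have
\begin{equation}\label{eq:approx}
\sup_\om\|\Psi^\e_\om-(\Gamma_{jN}\Phi)_\om\|\le5K^23^{-j}\qquad(j\ge0).
\end{equation}

\step{3}{The complementary space.}
Write $\cL^{(n)}_\om f=\Psi_{\sigma^n\om}x_n+g_n$ with $g_n\in\ker\ell$. The range of $\Psi$ is equivariant, so $g_{n+N}=(\Id-\Psi\ell)\cL^{(N)}g_n$. By \eqref{eq:contr}, $\|g_n\|\le C\vartheta^n\|f\|$ with $\vartheta=4^{-1/N}$. Moreover,
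$$x_{n+1}=M_{\sigma^n\om}x_n+\e D^\e_{\sigma^n\om}g_n.$$
For small $\e$ we have $\vartheta|M_\om^{-1}|\le\vartheta^{1/2}$. Hence $\Lambda_\om f:=\lim_n(M^{(n)}_\om)^{-1}x_n$ exists, and
$$M^{(n)}_\om\Lambda_\om f-x_n=\e\sum_{k\ge n}\big(M^{(k+1-n)}_{\sigma^n\om}\big)^{-1}D^\e_{\sigma^k\om}g_k=O(\vartheta^n\|f\|).$$
This proves \eqref{eq:track}. If $f$ is in the range of $\Psi_\om$, then all $g_n$ vanish, so $\Lambda_\om\Psi_\om=\Id$.

\step{4}{The limit $\e\to0$.}
Fix $n=jN$. By \eqref{eq:slow}, $(\Gamma_n\Phi)_\om$ differs from $\cL^{\e\,(n)}_{\sigma^{-n}\om}\Phi_{\sigma^{-n}\om}$ by $O(\e)$ in $\BV$. The latter converges to $\Phi_\om$ in $L^1$, uniformly by \cond{U}. Its image under $D^\e_\om$ converges to $A_{n,\om}$ by \eqref{eq:An}, and uniformly under \cond{N} by \eqref{eq:naive}. Now let $j\to\infty$, using \eqref{eq:approx} and \eqref{eq:Abound}.
\end{proof}

Thus $\BV$ is the equivariant direct sum of the range of $\Psi^\e_\om$ and $\ker\Lambda^\e_\om$. On the second space all growth rates are at most $\log\vartheta$. The $m$ leading Lyapunov exponents are therefore those of the invertible matrix cocycle $M^\e$, and $\Psi^\e_\om$ carries its Oseledets spaces to those of $\cL^\e$. The products $M^{\e\,(n)}=\ell\cL^{\e\,(n)}\Psi^\e$ are bounded and preserve the sum of the coordinates, so $\lambda^\e_1=0$. Lemma~\ref{lem:avg} with $E^\e=|A^\e-A|$ gives
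\begin{equation}\label{eq:semigroup}
M^{\e\,(n)}_{\sigma^{-n}\om}\to e^{tG}\quad\text{almost everywhere, whenever }\e n\to t.
\end{equation}

\subsection{The exponents and the Oseledets spaces}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Let $n=\lfloor t/\e\rfloor$. By subadditivity,
$$\lambda^\e_1+\dots+\lambda^\e_k\le\frac1n\int\log\big|{\wedge^k}M^{\e\,(n)}_{\sigma^{-n}\om}\big|\,d\PP.$$
By \eqref{eq:semigroup} and bounded convergence, the right side divided by $\e$ tends to $t^{-1}\log|{\wedge^k}e^{tG}|$. As $t\to\infty$, this tends to $\re(z_1+\dots+z_k)$. For $k=m$,
$$\lambda^\e_1+\dots+\lambda^\e_m=\int\log\det(\Id+\e A^\e_\om)\,d\PP=\e\tr G+o(\e).$$
If $m=2$, then $e_1-e_2$ is an eigenvector of every $M^\e_\om$, with eigenvalue $\det M^\e_\om$. When $G\ne0$ we have $\lambda^\e_2<0$ for small $\e$, so the second Oseledets space is spanned by $\frac12\Psi^\e_\om(e_1-e_2)$. Its uniform convergence is part of Proposition~\ref{prop:red}.
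\end{proof}

For chains we use the positivity of the exterior powers of a tridiagonal system, which goes back to Schwarz \cite{Schwarz}. For the top exponent of a cooperative system under Markov driving, the averaging limit appears in \cite{BLSS}.

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
The matrix $G$ is diagonally similar to a symmetric tridiagonal matrix with non-zero neighbouring entries. Its eigenvalues are therefore real and simple. Fix $1\le k<m$, and put $n=\lfloor1/\e\rfloor$ and $X^\e_\om={\wedge^k}M^{\e\,(n)}_\om$.

\step{1}{Positivity.}
Uniformly in $\om$, ${\wedge^k}M^\e_\om=\Id+\e A^{[k]}_\om+o(\e)$, where $A^{[k]}=\frac{d}{ds}\big|_{s=0}{\wedge^k}(\Id+sA)$. Use the basis $e_{i_1}\wedge\dots\wedge e_{i_k}$ with $i_1<\dots<i_k$. A non-zero off-diagonal entry of $A^{[k]}_\om$ corresponds to moving one index to a vacant neighbouring position. Such a move preserves the order of the indices, so the entry is a rate $\beta_{i,i\pm1,\om}\ge\beta^*$. These moves form a connected graph; let $Y$ be its adjacency matrix. Entrywise,
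$$\Id+\e A^{[k]}_\om\ge(1-C\e)\Id+\e\beta^*Y\ge0.$$
The $n$th power of the middle matrix tends to the positive matrix $e^{-C}e^{\beta^*Y}$. The errors $o(\e)$ change a product of $n$ factors by $o(1)$. Hence there is $c>0$ such that, for small $\e$ and all $\om$, every entry of $X^\e_\om$ lies in $[c,1/c]$.

\step{2}{The exponents.}
By Birkhoff's theorem on positive matrices \cite{Birkhoff}, matrices with entries in $[c,1/c]$ map the positive cone into a set of bounded diameter for the Hilbert metric, and contract this metric by a factor $\kappa<1$ depending only on $c$. For a positive vector $u$, the normalised vectors $X^\e_{\sigma^{-n}\om}\cdots X^\e_{\sigma^{-jn}\om}u$ therefore converge to a positive unit vector $w^\e_\om$, with error $O(\kappa^j)$ uniformly in $\e$ and $\om$. The vector $X^\e_\om w^\e_\om$ is a multiple of $w^\e_{\sigma^n\om}$.

For fixed $j$, the product tends to ${\wedge^k}e^{jG}$ by \eqref{eq:semigroup}. Hence $w^\e_\om$ converges almost everywhere to the Perron vector of ${\wedge^k}e^G$, which is a multiple of $v_1\wedge\dots\wedge v_k$. The coordinates of $w^\e_\om$ are bounded below, so the norm of any non-negative matrix is comparable to the norm of its value on $w^\e_\om$. Integrating the resulting formula for the top exponent gives
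$$n(\lambda^\e_1+\dots+\lambda^\e_k)=\int\log|X^\e_\om w^\e_\om|\,d\PP\longrightarrow z_1+\dots+z_k,$$
since $X^\e\to{\wedge^k}e^G$ in probability. Together with (a), this proves $\lambda^\e_k/\e\to z_k$ for all $k$. In particular the exponents are simple for small $\e$.

\step{3}{The spaces.}
Let $V^\e_1(\om),\dots,V^\e_m(\om)$ be the Oseledets lines of $M^\e$. The norm of the $j$th backward iterate of $w^\e_\om$ is comparable to $|X^\e_{\sigma^{-n}\om}\cdots X^\e_{\sigma^{-jn}\om}|^{-1}$. So $w^\e_\om$ spans the top Oseledets space of ${\wedge^k}M^\e$, namely $V^\e_1\wedge\dots\wedge V^\e_k$. It follows that
$$V^\e_1\oplus\dots\oplus V^\e_k\to\operatorname{span}(v_1,\dots,v_k)\quad\text{almost everywhere.}$$
Apply the same argument, including Lemma~\ref{lem:avg}, to the transposed cocycle over $\sigma^{-1}$. The sum of its first $k$ Oseledets lines is the annihilator of $V^\e_{k+1}\oplus\dots\oplus V^\e_m$. Hence this last space tends to $\operatorname{span}(v_{k+1},\dots,v_m)$. Every limit of the lines $V^\e_k(\om)$ thus lies in both $\operatorname{span}(v_1,\dots,v_k)$ and $\operatorname{span}(v_k,\dots,v_m)$, and so equals $\R v_k$. It remains to apply $\Psi^\e_\om$.
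\end{proof}

\subsection{Uniform convergence}

\begin{proof}[Proof of Theorem~\ref{thm:C}(c)]
Applying \eqref{eq:track} to $\phi^\e_{\sigma^{-n}\om}$ and letting $n\to\infty$ shows that $\phi^\e_\om$ lies in the range of $\Psi^\e_\om$. Thus $\phi^\e_\om=\Psi^\e_\om p^\e_\om$ and $p^\e_{\sigma\om}=M^\e_\om p^\e_\om$. Uniform convergence of the densities is therefore equivalent to $\delta_\e:=\esssup|p^\e_\om-p^0|\to0$. The sequence $s_k=\esssup|\sum_{j<k}A_{\sigma^j\om}p^0|$ is subadditive, so $s_k/k$ converges. Put $n=\lfloor1/\e\rfloor$.

The identity $p^\e_{\sigma^n\om}-p^\e_\om=\e\sum_{j<n}A^\e_{\sigma^j\om}p^\e_{\sigma^j\om}$ and the uniform convergence of $A^\e$ give $\e s_n\le C\delta_\e+o(1)$. So $\delta_\e\to0$ implies $s_k/k\to0$.

Conversely, suppose that $s_k/k\to0$. The vectors $y_k=M^{\e\,(k)}_\om p^0-p^0$ satisfy
$$y_k=\e\sum_{j<k}A^\e_{\sigma^j\om}p^0+\e\sum_{j<k}A^\e_{\sigma^j\om}y_j.$$
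The first term tends to zero uniformly in $k\le n$ and in $\om$ outside a null set. By Gronwall's inequality, so does $y_n$. By Step~1 of the preceding proof with $k=1$, the matrix $M^{\e\,(n)}_\om$ is stochastic with entries at least $c$. It therefore contracts vectors of sum zero by the factor $1-c$. Hence $\delta_\e\le(1-c)\delta_\e+o(1)$, and $\delta_\e\to0$.

In the independent case, any number of consecutive vectors $A_{\sigma^j\om}p^0$ lie near a given point of their common support with positive probability. Thus $s_k=ks_1$, which gives the last assertion.
\end{proof}

\section{Examples}\label{sec:examples}

We specify a map on an interval by listing its values at equally spaced nodes, including the two endpoints, and interpolating affinely. In all the examples the slopes have modulus at least $3$ for small $\e$, and the lengths of the branches are bounded below. The inequality of Lasota and Yorke \cite{LY} then gives $\var\cL f\le\frac23\var f+C\|f\|_1$, so \cond{H2} holds with constant $K$. The initial map sends each invariant set onto its image by full affine branches. This contracts the variation within each set, so \cond{H1} holds and the $\phi_{i,\om}$ are normalised indicator functions.

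\subsection{Dependence on time correlations}\label{sec:returns}

Let $a:\Omega\to\{0,1\}$ have mean $1/2$. Define $T^\e_\om$ by the values
$$(-1,\e a_\om,-1,\e a_\om,-1)\ \text{ on }I_1=[-1,0],\qquad(-\e a_\om,1,0,1)\ \text{ on }I_2=[0,1].$$
Theorem~\ref{thm:B}(a) applies. The two holes have measures $\e a_\om+O(\e^2)$ and $\e a_\om/3+O(\e^2)$. The second hole is adjacent to $0$, where the mass from the first arrives.

Fix $n$ and write $a_k=a_{\sigma^k\om}$. Mass that has never changed interval remains uniformly distributed. Mass that enters $I_1$ moves next to the fixed point $-1$ and, for small $\e$, does not leave $I_1$ by time $n$. Hence $(F_{n,\om})_{12}=\frac13\sum_{k<n}a_k$.

Starting from $\phi_1$, the mass that enters $I_2$ at time $k+1$ has density $1+o(1)$ on $(0,\e a_k)$. At time $j$, a point $\e u>0$ is sent to $\e(3u-a_j+o(1))$. A point arriving at $\e u$ at time $k+1$ is therefore still in $I_2$ at time $n$ exactly when $u>\sum_{l=1}^{n-k-1}3^{-l}a_{k+l}+o(1)$. Thus
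$$(F_{n,\om})_{21}=\sum_{k<n}a_k\Big(1-\sum_{l=1}^{n-k-1}3^{-l}a_{k+l}\Big),$$
and
$$G_{12}=\frac16,\qquad G_{21}=\frac12-\sum_{l\ge1}3^{-l}\int a_\om a_{\sigma^l\om}\,d\PP.$$
The limiting weight of $I_1$ is $G_{12}/(G_{12}+G_{21})$. For independent $a_k$ we have $G_{21}=3/8$, and the weight is $4/13$. For alternating $a_k$ we have $G_{21}=7/16$, and the weight is $8/29$.

\subsection{A periodic component}\label{sec:periodic}

Let $\sigma$ exchange the two points of $\Omega=\{0,1\}$. Define $T^\e_\om$ by the values
\begin{align*}
&(-\tfrac12,\e,-\tfrac12,\e,-\tfrac12)&&\text{on }J_0=[-1,-\tfrac12],\\
&(-1,-\tfrac12,-1,-\tfrac12,-1)&&\text{on }J_1=[-\tfrac12,0],\\
&(1,-\e(1+\om),1,-\e(1+\om),1)&&\text{on }[0,1].
\end{align*}
The initial map exchanges $J_0$ and $J_1$, and its only invariant density on $[-1,0]$ is constant. Theorem~\ref{thm:B}(a) applies to the random partition $I_{1,\om}=J_\om$, $I_{2,\om}=J_{1-\om}$, $I_{3,\om}=[0,1]$.

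Mass that crosses a hole then stays near $\{-1,-\frac12,0,1\}$ for any fixed number of steps, and meets no other hole. The rates are therefore the averaged measures of the holes: $G_{31}=G_{32}=1$, $G_{13}=\frac12$, $G_{23}=1$ and $G_{12}=G_{21}=0$. Thus $p^0=(\frac15,\frac25,\frac25)$, and the limiting density equals $\frac25$ on $J_\om$ and $\frac45$ on $J_{1-\om}$.

With the intervals $[-1,0]$ and $[0,1]$, this system satisfies the listed hypotheses of \cite{GTP} for small $\e$; uniqueness of the perturbed density follows from Theorem~\ref{thm:A}. Yet its limit is random, and is not a combination of the two invariant densities of $T^0$.

\subsection{Holes of different orders}\label{sec:trap}

This example is deterministic. Put $s=4(1+\e)$, and choose $k=k(\e)$ so that $\eta=s^{-k}/4\in[\e/8,\e]$. On $I_1=[0,1]$, $I_2=[1,2]$ and $I_3=[2,3]$ use, respectively, the values
$$(0,1+\e^3,0,1),\qquad(1,2+\e,1-\e,2,1+\eta),\qquad(2,3,2-\e^3,3).$$
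Condition \cond{N} holds with $\mathcal P=\{0,1,2,3\}$, but $\ker G$ is two-dimensional. The holes leading into $I_2$ both have measure asymptotic to $\frac23\e^3$. Those leading out of $I_2$ both have measure asymptotic to $\frac12\e$. The stationary vector of the Markov chain with these transition probabilities tends to $(\frac12,0,\frac12)$.

However, a point leaving $I_3$ lands in $[2-\e^3,2)$, and then in $[1+\eta,1+\eta+4\e^3]$. After $k$ more steps it lies in $[\frac54,\frac54+8\e^2]$, which is mapped back into $I_3$ when $\e$ is small. So the union of $I_3$ with a set of measure $O(\e^2)$ is forward invariant. This union carries an invariant density, which is bounded by $K$ and hence tends to $\phi_3$ by Lemma~\ref{lem:local}. The kernel condition in Theorem~\ref{thm:B}(c) therefore cannot be removed by using the exact measures of the holes.

\subsection{Failure of averaging for the Lyapunov exponents}

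The mechanism below is that rare rotations can mix the fast and slow directions, as in the Ma\~n\'e--Bochi theorem \cite{Bochi}. Periodic approximation and semicontinuity are combined in a similar way in the study of limit periodic operators \cite{Avila}. Here the two families of maps are fixed and only the law of the driving varies. The parameter $\e$ ranges over all small positive reals.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $V\subset\R^3$ be the plane of vectors with sum zero, and let $\Pi_V$ be the orthogonal projection onto it. Fix an orthonormal basis of $V$, and extend $2\times2$ matrices by zero on $V^\perp$. Put
$$A_{\mathsf h}=-4\Pi_V+\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_{\mathsf r}=-4\Pi_V+\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
In the standard basis of $\R^3$, their off-diagonal entries are at least $\frac43-1$. Both are thus generators with positive rates. For either of them, with rates $\beta_{i,j}$ and indices modulo $3$, define a map of $\R/3\Z$ by the values
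$$\big(i-1,\ i+\tfrac32\e\beta_{i,i+1},\ i-1-\tfrac32\e\beta_{i,i-1},\ i\big)\quad\text{on }I_i=[i-1,i].$$
Cut the circle at $1/6$ to obtain maps of $[\frac16,\frac{19}6]$; the set $I_1$ becomes a union of two intervals. Then $\mathcal P=\{\frac16,\frac12,1,2,3,\frac{19}6\}$. The holes shrink to the points $i-\frac23$ and $i-\frac13$, and have measures $\e\beta_{i,j}+O(\e^2)$. So \cond{D} and \cond{N} hold. On $V$, the matrix $G=aA_{\mathsf h}+(1-a)A_{\mathsf r}$ has eigenvalues $-4\pm\sqrt{2a-1}$.

The construction in Proposition~\ref{prop:red} applies to every $\om\in\{\mathsf h,\mathsf r\}^\Z$ and does not involve $\PP$. By \eqref{eq:approx}, $M^\e_\om$ is a uniform limit of matrices that depend continuously on $\e$ and on finitely many coordinates of $\om$. It is therefore continuous in $(\e,\om)$. It preserves $V$. For an invariant measure $\PP$, set
$$\gamma(\e,\PP)=\inf_{k\ge1}\frac1k\int\log\frac{\|M^{\e\,(k)}_\om|_V\|^2}{\det(M^{\e\,(k)}_\om|_V)}\,d\PP,$$
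using the Euclidean operator norm. This function is upper semicontinuous in $\PP$ for the weak$^*$ topology, and equals $\lambda^\e_2-\lambda^\e_3$ when $\PP$ is ergodic. Hence the sets
$$\mathcal O_n=\{\PP:\gamma(\e,\PP)<\e/n\text{ for some }\e<1/n\}$$
are open. We show that they are dense. For the full shift, periodic measures are dense and ergodic measures are residual \cite{Parth}. It thus suffices to approximate the periodic measure given by a finite word $w$.

The action of $M^\e_\om|_V$ on angles lifts to an increasing homeomorphism of $\R$ that commutes with translation by $\pi$. Uniformly in $\om$ and $\theta$, it has the form
$$\theta\mapsto\theta+\e f_{\om_0}(\theta)+o(\e),\qquad f_{\mathsf h}(\theta)=-\sin2\theta,\qquad f_{\mathsf r}(\theta)=1.$$
Both functions equal $1$ on $-\frac\pi4+\pi\Z$. We can therefore fix $\e'<1/n$ such that, at the parameter $\e'$, every occurrence of $w$ moves these points to the right, and every letter $\mathsf r$ increases all angles by at least $\e'/2$. By monotonicity, any number of consecutive copies of $w$ then decreases an angle by less than $\pi$.

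Fix an integer $b\ge4\pi/\e'$. For $l\ge1$, let $\PP_l$ be the periodic measure given by the word $w^l\mathsf r^b$. At $\e=\e'$, one period increases every angle by at least $\pi$. The translation number of the period map is continuous in $\e$ and tends to $0$ as $\e\to0$. So it equals $\pi/2$ for some $\e\in(0,\e')$. At this parameter the period matrix has no real eigenvector in $V$, since one would force the translation number to lie in $\pi\Z$. Its two eigenvalues then have equal modulus, so $\gamma(\e,\PP_l)=0$ and $\PP_l\in\mathcal O_n$. As $l\to\infty$, $\PP_l$ tends to the periodic measure of $w$. This proves density.

By Baire's theorem, the ergodic measures in $\bigcap_n\mathcal O_n$ form a residual set. For each of them, $\liminf_\e(\lambda^\e_2-\lambda^\e_3)/\e=0$. By Theorem~\ref{thm:C}(a), $(\lambda^\e_2+\lambda^\e_3)/\e\to-8$. Hence $\liminf_\e\lambda^\e_2/\e=-4$. Restricting to the open set $\{a>1/2\}$ completes the proof.
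\end{proof}

\begin{remark}
Theorem~\ref{thm:A} applies to every ergodic measure in this example. The effective generator thus predicts the invariant density even when it fails to predict the second Lyapunov exponent. We do not know whether independent driving by a fixed finite set of differentiable families always gives $\lambda^\e_k/\e\to\re z_k$.
\end{remark}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AFGV} J.~Atnip, G.~Froyland, C.~Gonz\'alez-Tokman and S.~Vaienti. Perturbation formulae for quenched random dynamics with applications to open systems and extreme value theory. arXiv:2206.02471.

\bibitem{Avila} A.~Avila. On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators. \emph{Comm. Math. Phys.} 288, 2009.

\bibitem{BV} W.~Bahsoun and S.~Vaienti. Escape rates formulae and metastability for randomly perturbed maps. \emph{Nonlinearity} 26, 2013.

\bibitem{BK} P.~B\'alint and \'A.~Kom\'alovics. ACIM instability of piecewise expanding maps through the lens of metastability. arXiv:2609.11704.

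\bibitem{BLSS} M.~Bena\"im, C.~Lobry, T.~Sari and \'E.~Strickler. A note on the top Lyapunov exponent of linear cooperative systems. arXiv:2302.05874.

\bibitem{Birkhoff} G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85, 1957.

\bibitem{Bochi} J.~Bochi. Genericity of zero Lyapunov exponents. \emph{Ergodic Theory Dynam. Systems} 22, 2002.

\bibitem{Buzzi} J.~Buzzi. Absolutely continuous S.R.B. measures for random Lasota--Yorke maps. \emph{Trans. Amer. Math. Soc.} 352, 2000.

\bibitem{Crimmins} H.~Crimmins. Stability of hyperbolic Oseledets splittings for quasi-compact operator cocycles. \emph{Discrete Contin. Dyn. Syst.} 42, 2022.

\bibitem{DW} D.~Dolgopyat and P.~Wright. The diffusion coefficient for piecewise expanding maps of the interval with metastable states. \emph{Stoch. Dyn.} 12, 2012.

\bibitem{GTHW} C.~Gonz\'alez-Tokman, B.~R. Hunt and P.~Wright. Approximating invariant densities of metastable systems. \emph{Ergodic Theory Dynam. Systems} 31, 2011.

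\bibitem{GTP} C.~Gonz\'alez-Tokman and J.~Peters. Averaging for random metastable systems. arXiv:2406.09672.

\bibitem{GTP2} C.~Gonz\'alez-Tokman and J.~Peters. Jumping for diffusion in random metastable systems. arXiv:2505.22996.

\bibitem{GTQ} C.~Gonz\'alez-Tokman and A.~Quas. Lyapunov exponents for transfer operator cocycles of metastable maps: a quarantine approach. arXiv:2101.06588.

\bibitem{Horan} J.~Horan. Asymptotics for the second-largest Lyapunov exponent for some Perron--Frobenius operator cocycles. arXiv:1910.12112.

\bibitem{Keller} G.~Keller. Stochastic stability in some chaotic dynamical systems. \emph{Monatsh. Math.} 94, 1982.

\bibitem{KL} G.~Keller and C.~Liverani. Rare events, escape rates and quasistationarity: some exact formulae. \emph{J. Stat. Phys.} 135, 2009.

\bibitem{Khas} R.~Z. Khasminskii. On stochastic processes defined by differential equations with a small parameter. \emph{Theory Probab. Appl.} 11, 1966.

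\bibitem{LY} A.~Lasota and J.~A. Yorke. On the existence of invariant measures for piecewise monotonic transformations. \emph{Trans. Amer. Math. Soc.} 186, 1973.

\bibitem{Maker} P.~T. Maker. The ergodic theorem for a sequence of functions. \emph{Duke Math. J.} 6, 1940.

\bibitem{MV} D.~Marcondes and S.~Vaienti. Metastability of random maps: a resolvent approach. arXiv:2602.12400.

\bibitem{Parth} K.~R. Parthasarathy. On the category of ergodic measures. \emph{Illinois J. Math.} 5, 1961.

\bibitem{Schwarz} B.~Schwarz. Totally positive differential systems. \emph{Pacific J. Math.} 32, 1970.

\end{thebibliography}

\end{document}
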